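\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bn}{\bar{\mathfrak n}}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Presentations of principal subspaces of all standard modules]{Presentations of Principal Subspaces of All Standard Modules for Affine Lie Algebras}
\author{Claude}
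\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a presentation of the principal subspace of every standard module for every affine Lie algebra, untwisted or twisted, and of the corresponding virtual subspaces. Besides the highest weight conditions, the relations consist of one family of vertex operator relations for each simple root and finitely many monomials. This extends a theorem of Calinescu, Penn and Sadowski on the $A_2^{(2)}$-modules $L(k\Lambda_0)$ and proves a conjecture of Sadowski. For $A_2^{(2)}$ we also find the presentation and character of the subspace generated by any tensor product of extremal vectors. We deduce a complete system of recursions, and we disprove and correct a conjecture on exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

Feigin and Stoyanovsky \cite{FS} attached to a standard module $L(\Lambda)$ for an affine Lie algebra its principal subspace $W(\Lambda)=U(\bn)v_\Lambda$, where $\bn$ is the affinization of a maximal nilpotent subalgebra. A presentation of $W(\Lambda)$ is a set of generators for the left ideal $\Ann v_\Lambda\subset U(\bn)$. For untwisted algebras, presentations have been proved for all weights in types $A_1^{(1)}$ \cite{CalLM2} and $A_2^{(1)}$ \cite{S1} (see also \cite{FFJMM}), at level one in types $A$, $D$, $E$ \cite{CalLM3}, for $k\Lambda_0$ in all types \cite{BK1}, and for rectangular weights in types $A$, $D$, $E$ \cite{S2}, \cite{BK1}. Sadowski \cite[Section 5]{S1} conjectured the answer for all weights in type $A_l^{(1)}$; related relations appear in \cite{AKS}. For twisted algebras, the basic modules were treated in \cite{CalLM4}, \cite{CMP}, \cite{PS1}, \cite{PS2}. Calinescu, Penn and Sadowski \cite{CPS} then found presentations for the $A_2^{(2)}$-modules $L(k\Lambda_0)$ and for certain auxiliary spaces $W_{k,i}$, which they call virtual subspaces. Bases and characters for vacuum and rectangular weights in twisted types are given in \cite{BS}, \cite{T}, \cite{BK2}.

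Here we remove the restrictions on both the type and the weight. Theorem \ref{main} gives a presentation of $U(\bn)v$ for any extremal vector $v$ of any standard module for any affine Lie algebra. For an untwisted algebra and a highest weight $\Lambda$ of level $k$ it reads
\begin{equation}\label{intro}
\Ann v_\Lambda=U(\bn)(\n\otimes\C[t])+\sum_{i,m}U(\bn)R_{i,m}
+\sum_{\alpha>0}U(\bn)\,(x_\alpha\otimes t^{-1})^{\frac{2k}{\la\alpha,\alpha\ra}-\la\Lambda,\alpha^\vee\ra+1},
\end{equation}
where the $R_{i,m}$ are the truncated coefficients of the integrability relations for the simple roots. In type $A_l^{(1)}$ this is Sadowski's conjecture. Theorem \ref{virtual} gives presentations of virtual subspaces in the same generality. It contains the main theorem of \cite{CPS} as a special case, and it shows that only one of the $k+2$ families of relations used there is needed. For $A_2^{(2)}$, Theorem \ref{rankone} goes further and gives the presentation and the character for an arbitrary tensor product of extremal vectors. In higher rank we do not treat arbitrary tensor products, and we obtain no explicit character formulas.

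The proof has two parts. In rank one we use the dual functional model and its filtration from \cite{FS}, together with a projection argument in the style of Georgiev \cite{G}. In general we exhaust the principal subspace by Demazure modules, a point of view that also goes back to \cite{FS}. By the work of Joseph, Polo and Mathieu \cite{J}, \cite{P}, \cite{M}, the relations of a Demazure module come from the boundary divisors of a Schubert variety. For a suitable exhaustion these divisors are of two kinds. Those of the first kind give the monomials in \eqref{intro}. The relations given by those of the second kind follow, for reasons of weight, from relations in subalgebras of rank one.

Section 2 fixes notation and defines the ideals. Section 3 settles the rank one case, and Section 4 contains what we need about Demazure modules. The main theorems are proved in Section 5. In Section 6 we return to $A_2^{(2)}$, construct exact sequences which give a complete system of recursions, and show that Conjecture 1 of \cite{CPS} is false for $i\geq1$ but becomes true when its last term is changed.

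\section{Affine Lie algebras, alcoves and currents}

We refer to \cite[Chapters 6--8]{K} for the structure of affine Lie algebras. Let $\g=\n_-\oplus\h\oplus\n$ be a complex simple Lie algebra with Chevalley generators $E_j\in\n$, and normalize the invariant form so that long roots have squared length $2$. Let $\nu$ be a diagram automorphism of order $r\in\{1,2,3\}$, put $\zeta=e^{2\pi\sqrt{-1}/r}$, and denote $\zeta^n$-eigenspaces of $\nu$ by a subscript $(n)$. Set
\[
\tg=\bigoplus_{n\in\Z}\g_{(n)}\otimes t^n\oplus\C\mathbf c\oplus\C\mathbf d,
\qquad
\bn=\bigoplus_{n\in\Z}\n_{(n)}\otimes t^n,
\]
with $[x\otimes t^m,y\otimes t^n]=[x,y]\otimes t^{m+n}+\frac mr\la x,y\ra\delta_{m+n,0}\mathbf c$. Every affine Lie algebra arises in this way. A standard module is an irreducible integrable highest weight module, and its level is the eigenvalue of $\mathbf c$.

Write a root of $\tg$ as $\beta=\bar\beta+n\delta$ and call $\bar\beta\in\h_{(0)}^*$ its \emph{gradient}. The nonzero gradients form a root system, nonreduced in type $A_{2l}^{(2)}$, whose simple roots $\alpha_i$ are indexed by the $\nu$-orbits $i$ of nodes of the diagram of $\g$. For each real root $\beta$ choose a root vector $x_\beta$. The roots of $\bn$ are those with positive gradient.

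We regard $\beta$ as the affine function $\bar\beta+n$ on the real form of $\h_{(0)}$. The hyperplanes on which real roots vanish cut this space into alcoves, and the Weyl group $\cW$ of $\tg$ permutes the alcoves simply transitively. For an alcove $A$, let $\n_A$ be the sum of the root spaces for the roots, real or imaginary, that are positive on $A$. The $\n_A$ are the $\cW$-conjugates of the positive nilpotent subalgebra of $\tg$. Thus a nonzero vector $v$ in a standard module is \emph{extremal}, that is, has weight conjugate to the highest weight, exactly when $\n_Av=0$ for some $A$. For any vector $v$ in a $\tg$-module we put
\[
W(v)=U(\bn)v,\qquad \Ann v=\{u\in U(\bn)\mid uv=0\}.
\]
If $v$ is extremal, we call $W(v)$ a \emph{principal subspace}. Allowing all extremal vectors makes the definition independent of the choice of a positive system of gradients.

In each class of parallel hyperplanes there are two consecutive ones with $A$ between them. Exactly one root of $\bn$ vanishes on one of these two and is negative on $A$. Let $S(A)$ be the finite set of roots obtained in this way. For an untwisted algebra and the fundamental alcove, $S(A)=\{\alpha-\delta\mid\alpha>0\}$.

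For each orbit $i$ choose a node $j\in i$ and define the current $x_i(z)=\sum_{n\in\Z}x_{i,n}z^{-n}$ by
\[
x_{i,n}=E_j\otimes t^{rn}\quad\text{if }\nu j=j,\qquad
x_{i,n}=\sum_{s=0}^{r-1}\zeta^{-sn}E_{\nu^sj}\otimes t^n\quad\text{if }\nu j\neq j.
\]
Call $i$ \emph{exceptional} if it consists of two adjacent nodes, which happens only in type $A_{2l}^{(2)}$. The root vectors with gradient $\pm\alpha_i$ generate a derived affine Lie algebra $\g_i$, of type $A_2^{(2)}$ if $i$ is exceptional and of type $A_1^{(1)}$ otherwise. Put $\bn_i=\bn\cap\g_i$. This is the span of the root vectors with gradient $\alpha_i$ or $2\alpha_i$. A $\tg$-module of level $k$ has level $\kappa_i$ for $\g_i$, where $\kappa_i=2k/\la\alpha_i,\alpha_i\ra$ if $r=1$ and $\kappa_i=k$ if $r>1$.

An $\bn$-module $M$ is \emph{smooth} if each vector is killed by $\n_{(n)}\otimes t^n$ for all large $n$. If $i$ is not exceptional, the $x_{i,n}$ commute and we put $x_i^{[p]}(z)=x_i(z)^p$ on a smooth module. If $i$ is exceptional, then $(z+w)[x_i(z),x_i(w)]=0$, so
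\[
F_p(z_1,\dots,z_p)=\prod_{j<j'}(z_j+z_{j'})\;x_i(z_1)\cdots x_i(z_p)
\]
is symmetric in its variables. It therefore maps $M$ to $M((z_1,\dots,z_p))$, the space of series with all exponents bounded below, and we put
\[
x_i^{[p]}(z)=(2z)^{-\binom p2}F_p(z,\dots,z).
\]

The module $U(\bn)/U(\bn)(\bn\cap\n_A)$ is smooth. Let $R_{i,m}\in U(\bn)$ represent the coefficient of $z^m$ in $x_i^{[\kappa_i+1]}(z)\cdot1$ in this module. These are the usual truncations of the integrability relations. Define the left ideal
\[
J_{k,A}=U(\bn)(\bn\cap\n_A)+\sum_{i,m}U(\bn)R_{i,m}.
\]
For an extremal vector of level $k$ and weight $\mu$ that is killed by $\n_A$, define
\begin{equation}\label{ideal}
I(\mu,A)=J_{k,A}+\sum_{\beta\in S(A)}U(\bn)\,x_\beta^{\,1-\la\mu,\beta^\vee\ra}.
\end{equation}

The next lemma is the standard locality argument (cf.\ \cite{LL}).

\begin{lem}\label{local}
In a smooth $\bn$-module $M$, the vectors killed by $x_i^{[p]}(z)$ form a submodule.
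\end{lem}

\begin{proof}
For $u\in\bn$ put $u(w)=\sum_n(t^{rn}u)w^{-n}$. Then $(w-z^\epsilon)[u(w),x_i(z)]=0$, where $\epsilon=1$ if $i$ is a single node and $\epsilon=r$ otherwise. Hence $(w-z^\epsilon)^p[u(w),x_i^{[p]}(z)]=0$. If $x_i^{[p]}(z)v=0$, then $(w-z^\epsilon)^p$ kills $x_i^{[p]}(z)u(w)v$. This series lies in $M((z))((w))$, on which multiplication by $w-z^\epsilon$ is injective. So $x_i^{[p]}(z)uv=0$.
\end{proof}

\section{Vertex operator construction and presentations in rank one}

Let $\tg$ be of type $A_2^{(2)}$ and drop the index $i$. The Lie algebra $\bn$ has a basis $x_n$ ($n\in\Z$), $y_n$ ($n$ odd), with roots $\alpha+n\delta$ and $2\alpha+n\delta$. The $y_n$ are central and
\[
[x_m,x_n]=(-1)^my_{m+n},
\]
where $y_n=0$ for even $n$. Put $y(z)=\sum y_nz^{-n}$. Up to scalars, $x_n$ and $y_n$ are the elements $x^{\hat\nu}_{\alpha_1}(\frac n2-\frac14)$ and $x^{\hat\nu}_{\alpha_1+\alpha_2}(\frac{n-1}2)$ of \cite{CPS}. We give $x_n$ charge $1$, $y_n$ charge $2$, and both degree $-n$. The character of a graded cyclic module is $\chi(s,q)=\sum\dim M_{n,d}\,s^nq^d$, where $n$ is the charge, $d$ is the degree, and the generator lies in $M_{0,0}$.

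After a rescaling, the vertex operator construction of the basic module (\cite{L}, \cite{CalLM4}) takes the following form. We have $V=L(\Lambda_0)=\bigoplus_{m\in\Z}\C[h_1,h_2,\dots]u_m$, and on the $m$-th summand
\[
x(z)=\exp\Big(\sum_{l\geq1}\frac{h_lz^l}{l}\Big)\exp\Big(-\sum_{l\geq1}(2-(-1)^l)z^{-l}\frac{\partial}{\partial h_l}\Big)\,e\,z^m .
\]
Here $e$ commutes with the $h_l$ and $eu_m=u_{m+1}$. Normal ordering gives
\begin{equation}\label{levelone}
F_n(z_1,\dots,z_n)u_m=\prod_jz_j^m\prod_{j<j'}(z_j-z_{j'})^2\,\exp\Big(\sum_{l\geq1}\frac{h_l}{l}(z_1^l+\dots+z_n^l)\Big)u_{m+n}.
\end{equation}
In particular $x_{-m}u_m=u_{m+1}$, the vector $y_{-2m-1}u_m$ is a nonzero multiple of $u_{m+2}$, and the higher modes of $x(z)$ and $y(z)$ kill $u_m$. We have $x_ne=ex_{n+1}$, and $e$ lifts a generator of the translation subgroup of $\cW$. For $m\in\Z$ put
\[
u_{m+\frac12}=u_{m+1}\otimes u_m-u_m\otimes u_{m+1}\in V\otimes V.
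\]

For the alcove $-\frac12<\alpha<0$ the Chevalley generators include $f_0=x_0$ and $e_1=y_1$. The vector $u_0$ has highest weight $\Lambda_0$, and since $u_1=f_0u_0$, the vector $u_{1/2}$ has highest weight $\Lambda_1$ modulo $\delta$. Applying $\cW$, we see that the extremal vectors of $L(a\Lambda_0+b\Lambda_1)\subset V^{\otimes(a+2b)}$ are the multiples of $u_m^{\otimes a}\otimes u_{m\pm1/2}^{\otimes b}$.

Let $\sigma=(\sigma_1\leq\dots\leq\sigma_k)$ be a sequence in $\frac12\Z$ in which each non-integer occurs an even number of times. Let $v_\sigma\in V^{\otimes k}$ be the tensor product, in order, of a factor $u_m$ for each integer entry $m$ and a factor $u_{m+1/2}$ for each pair of entries $m+\frac12$. Put $W_\sigma=W(v_\sigma)$. Up to the order of the factors, the $v_\sigma$ are all the tensor products of extremal vectors of standard modules. Set
\[
d_p=\lceil\sigma_1+\dots+\sigma_p\rceil,\qquad m_p=d_p-d_{p-1}.
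\]
Thus $(m_1,\dots,m_k)$ arises from $\sigma$ by replacing each pair $(m+\frac12,m+\frac12)$ with $(m+1,m)$.

\begin{thm}\label{rankone}
The $\bn$-module $W_\sigma$ is isomorphic to the module $M$ generated by a vector $v$ with defining relations
\begin{equation}\label{rel}
x^{[p]}(z)v\in z^{d_p}M[[z]]\quad(1\leq p\leq k),\qquad x^{[k+1]}(z)v=0.
\end{equation}
With $N_{k+1}=0$ and $(q;q)_n=\prod_{j=1}^n(1-q^j)$, its character is
\begin{equation}\label{char}
\chi_\sigma(s,q)=\sum_{N_1\geq\dots\geq N_k\geq0}\ \prod_{j=1}^k\frac{s^{N_j}\,q^{\binom{N_j}2+m_jN_j}}{(q;q)_{N_j-N_{j+1}}}.
\end{equation}
\end{thm}

The relation with $p=1$ says that $x_nv=0$ for $n>-d_1$. It implies $y_nv=0$ for $n>1-2d_1$. So $M$ is smooth, with finite-dimensional graded pieces, and the other relations make sense. For $\sigma=0$, formula \eqref{char} was conjectured in specialized form in \cite{CPS} and proved by Takenaka \cite{T}. Divisibility relations like \eqref{rel} occur for $\mathfrak{sl}_2$ in \cite{FF}.

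\begin{proof}
\emph{Step 1: $v_\sigma$ satisfies the relations.} On a tensor product, $x^{[p]}(z)$ acts as $\sum_l\binom pl x^{[l]}(z)\otimes x^{[p-l]}(z)$. By \eqref{levelone}, $x(z)u_m$ has order $m$ in $z$, and $x^{[l]}(z)u_m=0$ for $l\geq2$. In $x(z)u_{m+1/2}$ the terms of order $m$ cancel. The series $x^{[2]}(z)u_{m+1/2}$ has order at least $2m+1$, and $x^{[l]}(z)u_{m+1/2}=0$ for $l\geq3$. Hence $x^{[k+1]}(z)v_\sigma=0$. Also, every exponent occurring in $x^{[p]}(z)v_\sigma$ is an integer that is at least the sum of some $p$ entries of $\sigma$, and so is at least $d_p$. We obtain a surjection $M\to W_\sigma$.

\emph{Step 2: an upper bound for $M$.} Fix $n$. For $\xi$ in the graded dual of the charge $n$ part of $M$, put $f_\xi=\xi(F_n(z_1,\dots,z_n)v)$. This is a symmetric Laurent polynomial, of degree $d+\binom n2$ if $\xi$ has degree $d$. The map $\xi\mapsto f_\xi$ is injective, because the $x_m$ generate $\bn$ and $\xi(x(z_1)\cdots x(z_n)v)$ lies in the field $\C((z_1))\cdots((z_n))$. Let $\mathcal F$ be its image.

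From $[x_m,x(z)]=(-z)^my(z)$ we get $[x_m,x^{[p]}(z)]=p(-z)^my(z)x^{[p-1]}(z)$, and therefore $(z+w)[x(w),x^{[p]}(z)]=0$. For $w=(w_1,\dots,w_{n-p})$ it follows that
\[
G:=\prod_j(z+w_j)\,x^{[p]}(z)F_{n-p}(w)v=\prod_j(z+w_j)\,F_{n-p}(w)x^{[p]}(z)v.
\]
The first expression shows that the exponents of the $w_j$ in $G$ are bounded below. The second shows that the exponents of $z$ are at least $d_p$ if $p\leq k$, and that $G=0$ if $p=k+1$. So $\xi(G)$ is a Laurent polynomial, and
\begin{equation}\label{cluster}
f_\xi(\underbrace{z,\dots,z}_p,w)=(2z)^{\binom p2}\prod_j(z+w_j)^{p-1}\,\xi(G).
\end{equation}

For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_l)$ of $n$, let $\varphi_\lambda f$ be obtained from $f$ by splitting the variables into clusters of sizes $\lambda_1,\dots,\lambda_l$ and setting those in the $i$-th cluster equal to $\tau_i$. Put
\[
\Gamma_\lambda=\{f\in\mathcal F\mid\varphi_\rho f=0\text{ for all }\rho>\lambda\text{ in lexicographic order}\}.
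\]
These spaces filter $\mathcal F$, with successive quotients $\varphi_\lambda\Gamma_\lambda$. By \eqref{cluster}, $\varphi_\lambda\mathcal F=0$ if $\lambda_1>k$. Suppose that $\lambda_1\leq k$, and put
\[
P_\lambda=\prod_i\tau_i^{\binom{\lambda_i}2+d_{\lambda_i}}\prod_{i<j}(\tau_i+\tau_j)^{(\lambda_i-1)\lambda_j}(\tau_i-\tau_j)^{2\lambda_j}.
\]
Let $\mathcal S_\lambda$ be the ring of polynomials in $\tau_1,\dots,\tau_l$ that are invariant under permutations of variables belonging to equal parts. We claim that
\begin{equation}\label{upper}
\varphi_\lambda\Gamma_\lambda\subset P_\lambda\mathcal S_\lambda.
\end{equation}

The powers of $\tau_i$ and of $\tau_i+\tau_j$ come from \eqref{cluster} with $p=\lambda_i$. For the remaining factor, take $f\in\Gamma_\lambda$ and $i<j$. Specialize all clusters except the $j$-th, and call the free variables $w_1,\dots,w_{\lambda_j}$. Setting $w_1=\tau_i$ gives the specialization of $f$ for a partition greater than $\lambda$, which vanishes. Differentiate this vanishing specialization with respect to $\tau_i$. By the symmetry of $f$, the result is $\lambda_i+1$ times the value of $\partial f/\partial w_1$ at $w_1=\tau_i$. So the partially specialized function is divisible by $(w_1-\tau_i)^2$, and likewise by the corresponding factor for each of the other free variables. Hence $(\tau_i-\tau_j)^{2\lambda_j}$ divides $\varphi_\lambda f$. The factors of $P_\lambda$ are pairwise coprime, and both $P_\lambda$ and $\varphi_\lambda f$ have the required symmetry. This proves \eqref{upper}.

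\emph{Step 3: functionals on $W_\sigma$ attain the bound.} Let $(N_1,\dots,N_k)$ be the partition conjugate to $\lambda$, and let $g_j$ be a symmetric polynomial in $N_j$ variables. Products of power sums span the symmetric polynomials. So there is a functional $\xi_j$ in the graded dual of $V$, supported on the summand with index $m_j+N_j$, such that
\[
\xi_j\Big(\exp\Big(\sum_{l\geq 1}\frac{h_l}{l}(z_1^l+\dots+z_{N_j}^l)\Big)u_{m_j+N_j}\Big)=g_j(z_1,\dots,z_{N_j}).
\]
Let $\xi$ be the restriction of $\xi_1\otimes\dots\otimes\xi_k$ to $W_\sigma$.

The vector $v_\sigma$ is a signed sum of tensors $u_{m'_1}\otimes\dots\otimes u_{m'_k}$, where $m'$ arises from $m$ by reversing some of the pairs $(m+1,m)$ introduced above. The partial sums of $m'$ are at most those of $m$. Accordingly $f_\xi$ is a sum over $m'$ and over the distributions of the $n$ variables among the $k$ tensor factors. Each term is a product of expressions \eqref{levelone}, paired with the $\xi_j$, and of a factor $z+z'$ for every two variables $z,z'$ placed in different tensor factors.

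A term survives in $\varphi_\rho f_\xi$ only if the $j$-th factor receives exactly $n_j=N_j+m_j-m_j'$ variables, no two of them from the same cluster. In that case, for all $p\leq k$,
\begin{equation}\label{dom}
\sum_i\min(\lambda_i,p)=N_1+\dots+N_p\leq n_1+\dots+n_p\leq\sum_i\min(\rho_i,p).
\end{equation}
The left side equals $n$ for $p=k$, so the outer inequality holds for all $p$. This means that $\rho\leq\lambda$ in the dominance order, and hence in the lexicographic order. Thus $f_\xi\in\Gamma_\lambda$.

If $\rho=\lambda$, equality holds throughout \eqref{dom}. Then $m'=m$, and the $i$-th cluster puts one variable in each of the first $\lambda_i$ factors. All such terms are equal, and \eqref{levelone} gives
\[
\varphi_\lambda f_\xi=C\,P_\lambda\prod_{j=1}^kg_j(\tau_1,\dots,\tau_{N_j}),\qquad C\neq0.
\]
The products of the $g_j$ span an algebra which contains all power sums in $\tau_{N_{j+1}+1},\dots,\tau_{N_j}$ for each $j$. So they span $\mathcal S_\lambda$.

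It follows that \eqref{upper} is an equality and that the functionals on $W_\sigma$ already give all of $\mathcal F$. Hence $M\cong W_\sigma$. Finally,
\[
\deg P_\lambda-\binom n2=\sum_id_{\lambda_i}+\sum_{i<j}\lambda_j=\sum_j\Big(m_jN_j+\binom{N_j}2\Big),
\]
and $\mathcal S_\lambda$ has Hilbert series $\prod_j(q;q)_{N_j-N_{j+1}}^{-1}$. This proves \eqref{char}.
\end{proof}

For $a,b,c\geq0$ with $a+2b+c=k$, put
\[
v(a,b,c)=u_0^{\otimes a}\otimes u_{1/2}^{\otimes b}\otimes u_1^{\otimes c},\qquad W(a,b,c)=W(v(a,b,c)).
\]
Then $W(a,b,0)=W(a\Lambda_0+b\Lambda_1)$, and $W(k-i,0,i)$ is the virtual subspace $W_{k,i}$ of \cite{CPS}.

\begin{cor}\label{abc}
The module $W(a,b,c)$ has the defining relations
\begin{gather*}
x_nv=y_nv=0\quad(n>0),\qquad x^{[k+1]}(z)v=0,\qquad x_0^{a+1}v=0,\\
x_0^jy_{-1}^{a+b+1-j}v=0\quad(0\leq j\leq a).
\end{gather*}
If $c\leq1$, the relations in the second line may be omitted.
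\end{cor}

\begin{proof}
The commuting operators $x_0$ and $y_{-1}$ kill $u_1$ and $u_2$, and $x_0u_{1/2}=0$. So $x_0^jy_{-1}^l$ kills $v(a,b,c)$ if $j>a$ or $j+l>a+b$, and all the listed relations hold.

Conversely, assume that $v$ satisfies them. We must check \eqref{rel}, where now
\[
d_p=\max\big(0,\ \lceil(p-a)/2\rceil,\ p-a-b\big).
\]
The coefficient of $z^d$ in $x^{[p]}(z)v$ is a linear combination of vectors $u\,x_0^jy_{-1}^lv$ of charge $p$ and degree $d$, where $u$ is a monomial in the $x_n$ with $n\leq-1$ and the $y_n$ with $n\leq-3$. The charge of $u$ is at most its degree. Hence $d\geq0$, $p-2d\leq j$ and $p-d\leq j+l$. For a nonzero term we have $j\leq a$ and $j+l\leq a+b$, so $d\geq d_p$. If $c\leq1$, then $p-a-b\leq\lceil(p-a)/2\rceil$ for all $p\leq k$, and the bound on $j+l$ is not needed.
\end{proof}

\begin{prop}\label{base}
Let $\tg$ be of type $A_1^{(1)}$ or $A_2^{(2)}$, and let $v$ be an extremal vector of weight $\mu$ and positive level with $\n_Av=0$. Then $\Ann v=I(\mu,A)$.
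\end{prop}

\begin{proof}
In type $A_1^{(1)}$, for the fundamental alcove, this is the main theorem of \cite{CalLM2}. The automorphisms which multiply $x(z)$ by powers of $z$ permute the alcoves transitively and permute the standard modules of each level. This gives the other alcoves.

In type $A_2^{(2)}$, powers of $e$ reduce us to the two alcoves $-\frac12<\alpha<0$ and $0<\alpha<\frac12$. For $L(a\Lambda_0+b\Lambda_1)$ the corresponding extremal vectors are $v(a,b,0)$ and $v(0,b,a)$, and the monomials in \eqref{ideal} are $x_0^{a+1}$ and $y_{-1}^{b+1}$. Both cases follow from Corollary \ref{abc}.
\end{proof}

\section{Demazure modules}

Let $\tg$ be arbitrary again. Let $L$ be a standard module of positive level, and let $v\in L$ be an extremal vector of weight $\mu$ with $\n_Av=0$. Let $M_A(\mu)$ be the Verma module generated by a vector $\one$ of weight $\mu$ with $\n_A\one=0$. Let $K$ be the kernel of the map $M_A(\mu)\to L$ that sends $\one$ to $v$. For a real root $\beta$ negative on $A$, the representation theory of $\mathfrak{sl}_2$ gives
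\[
r_\beta:=x_\beta^{\,1-\la\mu,\beta^\vee\ra}\one\in K.
\]

Write $\ell(A,B)$ for the number of hyperplanes separating two alcoves. We call a root $\beta$ a \emph{cover} for $(A,B)$ if it is negative on $A$, positive on $B$, and $\ell(s_\beta A,B)=\ell(A,B)-1$. Put $Q_B=U(\n_B)\one$. Its image in $L$ is a Demazure module. Take $\n_B$ as the positive nilpotent subalgebra and write $A=wB$ and $\mu=w\Lambda$, with $\Lambda$ dominant. Then the covers are the positive roots $\beta$ with $\ell(s_\beta w)=\ell(w)-1$.

The next proposition is a form of the presentation of Demazure modules due to Joseph, Polo and Mathieu \cite{J}, \cite{P}, \cite{M}. We include a proof because it matters here that only covers occur.

\begin{prop}\label{demazure}
The $\n_B$-module $K\cap Q_B$ is generated by the vectors $r_\beta$, where $\beta$ runs over the covers for $(A,B)$. If $w$ has minimal length in its coset modulo the stabilizer $\cW_\Lambda$, it is enough to take the covers for which $s_\beta w$ also has minimal length in its coset.
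\end{prop}

\begin{proof}
Let $X_w$ be the Schubert variety in the full flag variety of $\tg$. For the second assertion, use instead the partial flag variety attached to $\cW_\Lambda$. Let $\cL$ be the pullback of $\mathcal O(1)$ from $\mathbb P(L)$. We use the theorem of Kumar and Mathieu that $X_w$ is normal and that every global section of $\cL$ on $X_w$ comes from a linear functional on $L$ (\cite[Theorem 8.2.2]{Ku}, \cite{M}). The complement of the open cell $C_w\subset X_w$ is the union of the divisors $X_{s_\beta w}$, with $\beta$ as in the statement.

The pro-unipotent group of $\n_B$ acts on $(X_w,\cL)$ through a finite-dimensional unipotent quotient $U$. We have $C_w=U/U'$, where the Lie algebra of $U'$ is the image of $\n_B\cap\n_A$. Evaluating sections on the vectors $gv$, $g\in U$, identifies $H^0(C_w,\cL)$ with $\C[U]^{U'}$. Applying left-invariant differential operators and evaluating at $1$ identifies $\C[U]^{U'}$ with the graded dual of
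\[
Q_B\cong U(\n_B)/U(\n_B)(\n_B\cap\n_A).
\]
A functional $\xi$ on $L$ gives the function $g\mapsto\xi(gv)$, and this corresponds to the functional $u\one\mapsto\xi(uv)$.

Let $f\in\C[U]^{U'}$ annihilate the submodule generated by the listed $r_\beta$. It is enough to show that $f$ extends to a section on $X_w$. For then $f$ comes from a functional on $L$ and so annihilates $K\cap Q_B$.

Fix a listed $\beta$ and put $N=-\la\mu,\beta^\vee\ra$. All derivatives of the function $x_\beta^{N+1}f$ vanish at $1$, so this function is zero. Hence $f(g\exp(\tau x_\beta))$ is a polynomial in $\tau$ of degree at most $N$. The curve $\tau\mapsto\exp(\tau x_\beta)w$ extends to a projective line in $X_w$. Its point at infinity is $s_\beta w$, and $\cL$ has degree $N$ on it. Consider the dominant map
\[
\pi:U\times\mathbb P^1\longrightarrow X_w,\qquad(g,\tau)\mapsto g\exp(\tau x_\beta)w.
\]
We have $\pi^*\cL\cong\mathcal O\boxtimes\mathcal O(N)$, and the degree bound says that $\pi^*f$ is a regular section. The map $\pi$ sends $U\times\{\infty\}$ onto the open cell of $X_{s_\beta w}$. If $f$ had a pole along this divisor, then $\pi^*f$ would have a pole along $U\times\{\infty\}$. So $f$ is regular in codimension one, and it extends because $X_w$ is normal.
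\end{proof}

A point $o$ is \emph{special} if every class of parallel hyperplanes has a member through $o$. The origin and its $\cW$-translates are special. Let $C$ be the open cone on which all $\alpha_i$ are positive. For a special point $o$ with $A\subset o-C$, let $B_o$ be the alcove in $o+C$ having $o$ as a vertex. A root that is negative on $A$ and positive on $B_o$ has positive gradient.

The next lemma is a weak form of the division of covers into near and far ones in \cite{LS}.

\begin{lem}\label{covers}
If $\beta$ is a cover for $(A,B_o)$, then $\beta\in S(A)$ or $\bar\beta$ is a multiple of a simple root.
\end{lem}

\begin{proof}
Put $B=B_o$. Recall that reflecting one of two alcoves in a hyperplane that separates them decreases $\ell$. Let $H$ be the hyperplane of $\beta$. Let $H_1,\dots,H_n$ be the hyperplanes parallel to $H$ that separate $A$ from $B$, in order starting from $A$, and let $H=H_j$. They are equally spaced.

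Suppose that $2j-1\leq n$. Reflect $A$ successively in $H_1,\dots,H_{2j-1}$. Each step decreases the distance to $B$, and the composite is $s_\beta$. Hence $\ell(s_\beta A,B)\leq\ell(A,B)-(2j-1)$. Thus $j=1$, that is, $\beta\in S(A)$.

If $2j-1>n$, we use $\ell(s_\beta A,B)=\ell(A,s_\beta B)$, and the same argument starting from $B$ gives $j=n$. Then $H$ passes through $o$. Every hyperplane separating $B$ from $s_\beta B$ passes through $o$, and every hyperplane through $o$ separates $A$ from $B$. Therefore
\[
\ell(A,s_\beta B)=\ell(A,B)-\ell(B,s_\beta B).
\]
So $\ell(B,s_\beta B)=1$, and $H$ is a wall of $o+C$.
\end{proof}

\section{Presentations of principal and virtual subspaces}

\begin{thm}\label{main}
Let $\tg$ be any affine Lie algebra and let $L$ be any standard $\tg$-module of level $k\geq1$. Let $v\in L$ be an extremal vector of weight $\mu$, and let $A$ be an alcove with $\n_Av=0$. Then
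\[
\Ann v=J_{k,A}+\sum_{\beta\in S(A)}U(\bn)\,x_\beta^{\,1-\la\mu,\beta^\vee\ra}.
\]
\end{thm}

\begin{proof}
Keep the notation of Section 4. By the Poincar\'e--Birkhoff--Witt theorem,
\[
Q:=U(\bn)\one\cong U(\bn)/U(\bn)(\bn\cap\n_A).
\]
Put $I=I(\mu,A)\one\subset Q$. We must show that $K\cap Q=I$.

The vector $v$ generates an integrable highest weight module, hence a standard module, of level $\kappa_i$ for $\g_i$. Proposition \ref{base} therefore shows that the coefficients of $x_i^{[\kappa_i+1]}(z)\one$ lie in $K$, and that
\begin{equation}\label{rank1}
K\cap U(\bn_i)\one\subset I\quad\text{for every }i.
\end{equation}
Since the $r_\beta$ also lie in $K$, we have $I\subset K\cap Q$.

Now let $o$ be a special point with all $\alpha_i(o)$ large, and let $B=B_o$. The space $Q_B$ is spanned by monomials in the root vectors whose roots are negative on $A$ and positive on $B$, applied to $\one$. These roots have positive gradient, so $Q_B\subset Q$. Any given element of $Q$ lies in $Q_B$ once all $\alpha_i(o)$ are large enough. By Proposition \ref{demazure} it is thus enough to prove, for all such $o$, that $U(\n_B)r_\beta\subset I$ for every cover $\beta$.

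Decompose $\n_B=\n_B^+\oplus\n_B^0\oplus\n_B^-$ according to whether the gradient is positive, zero or negative. Then $U(\n_B)=U(\n_B^+)U(\n_B^0)U(\n_B^-)$ and $\n_B^+\subset\bn$. So we need only show that
\begin{equation}\label{goal}
U(\n_B^0)U(\n_B^-)r_\beta\subset I.
\end{equation}
By Lemma \ref{covers} there are two cases.

\emph{Case 1: $\bar\beta$ is a multiple of $\alpha_i$.} The left side of \eqref{goal} is spanned by weight vectors that lie in $K\cap Q_B\subset K\cap Q$. Let $\mu+\eta$ be the weight of a nonzero one. Then $\bar\eta$ is a multiple of $\alpha_i$ minus a nonnegative combination of simple roots. Since the vector lies in $Q$, the gradient $\bar\eta$ is also a nonnegative combination of simple roots. Hence $\bar\eta$ is a multiple of $\alpha_i$, and the vector lies in $U(\bn_i)\one$. Now \eqref{goal} follows from \eqref{rank1}.

\emph{Case 2: $\beta\in S(A)$.} Here $r_\beta\in I$, and we show that $\n_B^-$ and $\n_B^0$ kill $r_\beta$. Fix a point $h\in A$. Every weight $\mu+\eta$ of $M_A(\mu)$ satisfies $\eta(h)\leq0$. A root $\eta$ of $\n_B^-$ satisfies $\eta(o)\geq0$, so
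\[
\eta(h)\geq\bar\eta(h-o)\geq\min_i\alpha_i(o-h).
\]
The set $S(A)$ is finite and independent of $o$. Thus $\n_B^-r_\beta=0$ for all $\beta\in S(A)$ once the $\alpha_i(o)$ are large.

Next let $u\in\n_B^0$ have root $m\delta$, where $m>0$. The iterated brackets of $u$ with $x_\beta$ have weights $j\beta+m\delta$ with $j\geq0$. If such a weight is a root and $j\geq1$, its hyperplane is parallel to that of $\beta$ and lies on the side where $\beta<0$. As $\beta\in S(A)$, the alcove $A$ lies between the two hyperplanes, so $j\beta+m\delta$ is positive on $A$. All these brackets therefore kill $\one$, and $ur_\beta=0$. This completes the proof.
\end{proof}

For an untwisted algebra and the fundamental alcove, Theorem \ref{main} is \eqref{intro}. When $\mu$ is singular, some of the monomials are redundant. Let $\Sigma$ be the finite set of roots $\eta$ of $\bn$ with $\la\mu,\eta^\vee\ra=0$. It is a positive system for the stabilizer of $\mu$, so $A$ can be chosen such that all roots in $\Sigma$ are positive on $A$.

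\begin{prop}\label{refine}
For such an alcove $A$, it is enough in Theorem \ref{main} to keep those $\beta\in S(A)$ for which $\bar\beta$ is a multiple of a simple root or $s_\beta\Sigma$ consists of roots of $\bn$.
\end{prop}

\begin{proof}
When the $\alpha_i(o)$ are large, each of the finitely many roots in $\Sigma$ and in the sets $s_\beta\Sigma$, $\beta\in S(A)$, is positive on $B_o$ exactly when it is a root of $\bn$. Hence $w$ has minimal length in $w\cW_\Lambda$. Moreover, $s_\beta w$ has minimal length in its coset exactly when $s_\beta\Sigma$ consists of roots of $\bn$. Now use the second assertion of Proposition \ref{demazure} in the preceding proof.
\end{proof}

\begin{rem}
Let $\tg$ be untwisted and $\la\Lambda,\alpha_0^\vee\ra>0$. By Proposition \ref{refine}, the last sum in \eqref{intro} may be restricted to the roots $\alpha$ such that $\la\alpha_j,\alpha^\vee\ra\leq0$ whenever $\la\Lambda,\alpha_j^\vee\ra=0$. (For such $j$ the monomial attached to $\alpha_j$ is one of the $R_{j,m}$.) No root remains for $k\Lambda_0$, and a single root remains for the rectangular weights of \cite{S2} and \cite{BK1}. So we recover those presentations exactly.

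In type $A_l^{(1)}$ the remaining roots are the $\alpha=\alpha_i+\dots+\alpha_j$ with $\la\Lambda,\alpha_i^\vee\ra>0$ and $\la\Lambda,\alpha_j^\vee\ra>0$, and none of them can be omitted. Indeed, the monomial for $\alpha$ has $\h$-weight $(k+1-\la\Lambda,\alpha^\vee\ra)\alpha$. No other monomial, and no $R_{i,m}$, has $\h$-weight less than or equal to this one.
\end{rem}

We turn to virtual subspaces. Let $A$ be an alcove, and let $\gamma$ be a root of $\bn$ that is negative on $A$ and vanishes on a wall of $A$. Put $A'=s_\gamma A$. Let $v_1$ and $v_2$ be extremal vectors, of weights $\mu_1$ and $\mu_2$, in two standard modules whose levels add up to $k\geq1$. Assume that
\[
\n_Av_1=0,\qquad\n_{A'}v_2=0.
\]
We call $W(v_1\otimes v_2)$ a \emph{virtual subspace}. Put $\mu=\mu_1+\mu_2$ and $a=-\la\mu_1,\gamma^\vee\ra$.

\begin{thm}\label{virtual}
For every affine Lie algebra and every virtual subspace,
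\[
\Ann(v_1\otimes v_2)=J_{k,A}+U(\bn)x_\gamma^{a+1}+\sum_{j=0}^a\ \sum_{\beta\in S(A')}U(\bn)\,x_\beta^{\,1-\la\mu+j\gamma,\beta^\vee\ra}\,x_\gamma^j .
\]
\end{thm}

\begin{proof}
Put $v=v_1\otimes v_2$, $b=\la\mu_2,\gamma^\vee\ra$ and $j_0=\max(0,a-b)$. Let $\mathfrak s$ be the copy of $\mathfrak{sl}_2$ attached to $\gamma$. The subalgebra $\n_A\cap\n_{A'}$ is normalized by $\mathfrak s$, so it kills
\[
E=U(\mathfrak s)v_1\otimes U(\mathfrak s)v_2.
\]
By the Clebsch--Gordan rule, $E$ is a direct sum of irreducible $\mathfrak s$-modules $E_j$, $j_0\leq j\leq a$, where $E_j$ has a highest weight vector $w_j$ of weight $\mu+j\gamma$. Each $w_j$ is killed by $\n_{A'}$ and generates a standard module $L_j$ of level $k$. Let $\pi_j:\bigoplus L_{j'}\to L_j$ be the projection. The vector $v$ is the product of a lowest and a highest weight vector for $\mathfrak s$, so it generates $E$. Hence $\pi_j(v)\neq0$, the vector $\pi_j(x_\gamma^jv)$ is a nonzero multiple of $w_j$, and $\pi_j(x_\gamma^{j+1}v)=0$.

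We first check that the right side annihilates $v$. We have $\bn\cap\n_A\subset\n_A\cap\n_{A'}$ and $x_\gamma^{a+1}v=0$. For $\beta\in S(A')$, the vector $x_{-\beta}$ lies in $\n_A\cap\n_{A'}$ and so kills $x_\gamma^jv$. This gives the relations in the double sum. Each $E_j$ lies in the principal subspace generated by its lowest weight vector, which is extremal. So $x_i^{[\kappa_i+1]}(z)v=0$ by Theorem \ref{main} and Lemma \ref{local}.

Let $M$ be the quotient of $U(\bn)$ by the right side, with generator $\bar v$. Put
\[
M_j=U(\bn)x_\gamma^j\bar v,\qquad W_j=U(\bn)x_\gamma^jv,
\]
so that $M_{a+1}=0$. By Lemma \ref{local}, each $x_i^{[\kappa_i+1]}(z)$ vanishes on $M$.

Let $j_0\leq j\leq a$. Since $x_\gamma$ normalizes $\bn\cap\n_A$, the generator of $M_j/M_{j+1}$ is killed by $(\bn\cap\n_A)\oplus\C x_\gamma=\bn\cap\n_{A'}$. It is therefore killed by all of $I(\mu+j\gamma,A')$. Theorem \ref{main} and the projection $\pi_j$ give surjections
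\[
W(w_j)\longrightarrow M_j/M_{j+1}\longrightarrow W_j/W_{j+1}\longrightarrow W(w_j).
\]
Their composite is a nonzero scalar, so all three are isomorphisms. If $j_0=0$, this proves that $M\to W(v)$ is injective.

If $j_0>0$, it remains to treat $M_0/M_{j_0+1}$. In this case $j_0=-\la\mu,\gamma^\vee\ra$, and $v'=\pi_{j_0}(v)$ is a lowest weight vector of $E_{j_0}$. It is thus an extremal vector of weight $\mu$ killed by $\n_A$. We have $S(A)\subset S(A')\cup\{\gamma\}$, so the generator of $M_0/M_{j_0+1}$ is killed by $I(\mu,A)$. As before, the surjections
\[
W(v')\longrightarrow M_0/M_{j_0+1}\longrightarrow W_0/W_{j_0+1}\longrightarrow W(v')
\]
are isomorphisms. Hence $M\to W(v)$ is injective in this case too.
\end{proof}

The proof also shows that every virtual subspace has a finite filtration whose quotients are principal subspaces of standard modules of level $k$.

\begin{rem}
In type $A_2^{(2)}$ take $v_1=u_0^{\otimes(k-i)}$, $v_2=u_1^{\otimes i}$ and $x_\gamma=x_0$. The monomials in Theorem \ref{virtual} are then $y_{-1}^{k+1-i-j}x_0^j$ for $0\leq j\leq k+1-i$. We recover \cite[Theorem 5.1]{CPS}, with only the first of its $k+2$ families of vertex operator relations.

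Proposition 6.1 of \cite{CPS} states that among these monomials $x_0^{k+1-i}$ alone suffices. By Corollary \ref{abc} this is true for $i\leq1$, which covers its use there. It fails for $i\geq2$, since $v(k-i,1,i-2)$ is killed by $x_0^{k+1-i}$ but not by $y_{-1}^{k+1-i}$.
\end{rem}

\section{Short exact sequences and characters}

Let $\tg$ be of type $A_2^{(2)}$ and fix $k\geq1$. The recursions found in \cite{CPS} do not determine the characters when $k>1$, and the authors suggest that further virtual subspaces or the other standard modules of level $k$ are needed. The spaces $W(a,b,c)$ with $a+2b+c=k$ turn out to be enough.

\begin{thm}\label{exact}
There are exact sequences
\begin{align*}
&0\to W(0,b,a+c)\to W(a,b,c)\to W(a-1,b+1,c-1)\to0&&(a,c\geq1),\\
&0\to W(0,b,a)\to W(a,b,0)\to W(a-1,b,1)\to0&&(a\geq1),\\
&0\to W(c,b,0)\xrightarrow{e^{\otimes k}}W(0,b,c)\to W(0,b-1,c+2)\to0&&(b\geq1),
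\end{align*}
and $e^{\otimes k}$ maps $W(k,0,0)$ bijectively onto $W(0,0,k)$. The injections include a permutation of the tensor factors, and the surjections send generator to generator.
\end{thm}

\begin{proof}
Up to a nonzero scalar and the order of the factors,
\[
x_0^av(a,b,c)=v(0,b,a+c),\qquad y_{-1}^bv(0,b,c)=u_1^{\otimes c}\otimes u_{3/2}^{\otimes b}=e^{\otimes k}v(c,b,0).
\]
This identifies the submodules. The quotients are obtained by adding the relation $x_0^av=0$, respectively $y_{-1}^bv=0$, to those of Corollary \ref{abc}. In each case the result is the presentation of the third term given by the same corollary. For the second sequence we use the shorter presentations, valid for $c\leq1$. The last assertion is clear.
\end{proof}

Write $\chi_{a,b,c}(s)$ for the character of $W(a,b,c)$, suppressing $q$.

\begin{cor}
In the ranges given in Theorem \ref{exact},
\begin{align*}
\chi_{a,b,c}(s)&=\chi_{a-1,b+1,c-1}(s)+s^a\chi_{0,b,a+c}(s),\\
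\chi_{a,b,0}(s)&=\chi_{a-1,b,1}(s)+s^a\chi_{0,b,a}(s),\\
\chi_{0,b,c}(s)&=\chi_{0,b-1,c+2}(s)+s^{2b}q^b\chi_{c,b,0}(sq),\\
\chi_{0,0,k}(s)&=\chi_{k,0,0}(sq).
\end{align*}
These recursions and the conditions $\chi_{a,b,c}(0)=1$ determine all the characters.
\end{cor}

\begin{proof}
The recursions follow from Theorem \ref{exact} and $x_ne=ex_{n+1}$. Suppose that two solutions first differ in the coefficient of $s^n$, where $n\geq1$. By the first three recursions, the difference $D$ of these coefficients is the same for all $(a,b,c)$. The last recursion gives $D=q^nD$, so $D=0$.
\end{proof}

In \cite{CPS} the more general spaces $W_{k,i,j}=W(u_0^{\otimes(k-i-j)}\otimes u_1^{\otimes i}\otimes u_2^{\otimes j})$ are introduced. Theorem \ref{rankone} gives their presentations and characters. Conjecture 1 of \cite{CPS} states that for $0\leq i\leq k-1$ the map $e^{\otimes k}:W_{k,i,0}\to W_{k,0,i}$ has cokernel $W_{k,1,i}$. The case $i=0$ is proved there.

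\begin{thm}
For $1\leq i\leq k-1$ there is an exact sequence
\[
0\to W_{k,i,0}\xrightarrow{e^{\otimes k}}W_{k,0,i}\to W_{k,2,i-1}\to0,
\]
and $W_{k,1,i}$ is a proper quotient of $W_{k,2,i-1}$. In particular, Conjecture 1 of \cite{CPS} fails for each such $i$.
\end{thm}

\begin{proof}
Put $p=k-i$ and $v=u_0^{\otimes p}\otimes u_2^{\otimes i}$. The sequences $(d_1,\dots,d_k)$ for $W_{k,0,i}$, $W_{k,2,i-1}$ and $W_{k,1,i}$ begin with $p-1$ zeros, and continue with
\[
(0,2,4,\dots),\qquad(1,2,4,\dots),\qquad(1,3,5,\dots),
\]
respectively. By Theorem \ref{rankone}, $W_{k,2,i-1}$ is the quotient of $W_{k,0,i}$ by the submodule generated by the constant term of $x^{[p]}(z)v$. This constant term is
\[
p!\,u_1^{\otimes p}\otimes u_2^{\otimes i}=p!\,e^{\otimes k}(u_0^{\otimes p}\otimes u_1^{\otimes i}),
\]
which proves exactness. By the same theorem $W_{k,1,i}$ is a quotient of $W_{k,2,i-1}$, and \eqref{char} shows that their characters differ in charge $p+1$.
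\end{proof}

\begin{rem}
The specialization of the character considered in \cite{CPS} is $\chi(q,q^2)$ in our variables. For the principal subspace of $L(a\Lambda_0+b\Lambda_1)$, of level $k=a+2b$, formula \eqref{char} gives the left side of
\begin{multline*}
\sum_{N_1\geq\dots\geq N_k\geq0}\frac{q^{N_1^2+\dots+N_k^2+2N_{a+1}+2N_{a+3}+\dots+2N_{k-1}}}{\prod_{j=1}^k(q^2;q^2)_{N_j-N_{j+1}}}\\
=\frac{(-q;q^2)_\infty\,(q^{a+1},q^{2k+3-a},q^{2k+4};q^{2k+4})_\infty}{(q^2;q^2)_\infty}.
\end{multline*}
This identity is due to Andrews \cite{A}. It counts the partitions satisfying Gordon's difference conditions in which every even part occurs an even number of times. The members of this family of identities thus correspond to the standard $A_2^{(2)}$-modules.
\end{rem}

\begin{thebibliography}{CalLM4}

\bibitem[A]{A} G. E. Andrews, Parity in partition identities, {\em Ramanujan J.} {\bf 23} (2010), 45--90.

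\bibitem[AKS]{AKS} E. Ardonne, R. Kedem and M. Stone, Fermionic characters and arbitrary highest-weight integrable $\widehat{\mathfrak{sl}}_{r+1}$-modules, {\em Comm. Math. Phys.} {\bf 264} (2006), 427--464.

\bibitem[BK1]{BK1} M. Butorac and S. Ko\v{z}i\'c, Principal subspaces for the affine Lie algebras in types $D$, $E$ and $F$, arXiv:1902.10794.

\bibitem[BK2]{BK2} M. Butorac and S. Ko\v{z}i\'c, Combinatorial bases of standard modules of twisted affine Lie algebras in types $A_{2l-1}^{(2)}$ and $D_{l+1}^{(2)}$: rectangular highest weights, arXiv:2211.05171.

\bibitem[BS]{BS} M. Butorac and C. Sadowski, Combinatorial bases of principal subspaces of modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, arXiv:1803.06733.

\bibitem[CalLM2]{CalLM2} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of the principal subspaces of certain $A_1^{(1)}$-modules, II: higher level case, {\em J. Pure Appl. Algebra} {\bf 212} (2008), 1928--1950.

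\bibitem[CalLM3]{CalLM3} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of the principal subspaces of level one modules for the untwisted affine Lie algebras of types $A,D,E$, {\em J. Algebra} {\bf 323} (2010), 167--192.

\bibitem[CalLM4]{CalLM4} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of principal subspaces of standard $A_2^{(2)}$-modules, I, {\em Internat. J. Math.} {\bf 25} (2014); arXiv:1402.3026.

\bibitem[CMP]{CMP} C. Calinescu, A. Milas and M. Penn, Vertex algebraic structure of principal subspaces of basic $A_{2n}^{(2)}$-modules, {\em J. Pure Appl. Algebra} {\bf 220} (2016), 1752--1784.

\bibitem[CPS]{CPS} C. Calinescu, M. Penn and C. Sadowski, Presentations of principal subspaces of higher level standard $A_2^{(2)}$-modules, {\em Algebr. Represent. Theory} {\bf 22} (2019). Statement numbers refer to the arXiv version.

\bibitem[FF]{FF} B. Feigin and E. Feigin, $q$-characters of the tensor products in $\mathfrak{sl}_2$-case, {\em Mosc. Math. J.} {\bf 2} (2002), 567--588.

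\bibitem[FFJMM]{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Principal $\widehat{\mathfrak{sl}}_3$ subspaces and quantum Toda Hamiltonian, arXiv:0707.1635.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem[G]{G} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace, {\em J. Pure Appl. Algebra} {\bf 112} (1996), 247--286.

\bibitem[J]{J} A. Joseph, On the Demazure character formula, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 18} (1985), 389--419.

\bibitem[K]{K} V. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd edition, Cambridge University Press, 1990.

\bibitem[Ku]{Ku} S. Kumar, {\em Kac--Moody Groups, their Flag Varieties and Representation Theory}, Progress in Mathematics, Vol. 204, Birkh\"auser, 2002.

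\bibitem[LS]{LS} T. Lam and M. Shimozono, Quantum cohomology of $G/P$ and homology of affine Grassmannian, {\em Acta Math.} {\bf 204} (2010), 49--90.

\bibitem[L]{L} J. Lepowsky, Calculus of twisted vertex operators, {\em Proc. Nat. Acad. Sci. USA} {\bf 82} (1985), 8295--8299.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Progress in Mathematics, Vol. 227, Birkh\"auser, 2004.

\bibitem[M]{M} O. Mathieu, Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales, {\em Ast\'erisque} {\bf 159--160} (1988).

\bibitem[PS1]{PS1} M. Penn and C. Sadowski, Vertex-algebraic structure of principal subspaces of basic $D_4^{(3)}$-modules, {\em Ramanujan J.} {\bf 43} (2017), 571--617.

\bibitem[PS2]{PS2} M. Penn and C. Sadowski, Vertex-algebraic structure of principal subspaces of the basic modules for twisted affine Lie algebras of type $A_{2n-1}^{(2)}$, $D_n^{(2)}$, $E_6^{(2)}$, {\em J. Algebra} {\bf 496} (2018), 242--291.

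\bibitem[P]{P} P. Polo, Vari\'et\'es de Schubert et excellentes filtrations, {\em Ast\'erisque} {\bf 173--174} (1989), 281--311.

\bibitem[S1]{S1} C. Sadowski, Presentations of the principal subspaces of the higher-level standard $\widehat{\mathfrak{sl}(3)}$-modules, {\em J. Pure Appl. Algebra} {\bf 219} (2015), 2300--2345.

\bibitem[S2]{S2} C. Sadowski, Principal subspaces of higher-level standard $\widehat{\mathfrak{sl}(n)}$-modules, {\em Internat. J. Math.} {\bf 26} (2015); arXiv:1406.0095.

\bibitem[T]{T} R. Takenaka, Vertex algebraic construction of modules for twisted affine Lie algebras of type $A_{2l}^{(2)}$, arXiv:2205.05271.

\end{thebibliography}

\end{document}
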